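\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{Span}

\title[The Mori dream space criterion for toric vector bundles]
{A short proof of the Mori dream space criterion for toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N{\o}dland characterized finite generation of the Cox ring of a projectivized
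toric vector bundle through the matroids of the symmetric powers of the bundle.
We derive his criterion from Gauss's lemma and one lemma of linear algebra,
which serves for both implications. His presentation of the Cox ring follows
from the same setup.
\end{abstract}

\maketitle

\section{Introduction}

The Cox ring of a smooth complete toric variety is a polynomial ring. Hering,
Musta\c{t}\u{a} and Payne \cite{HMP} asked whether the Cox ring of a
projectivized toric vector bundle $\p(\E)$ is at least finitely generated. This
holds in rank two \cite{Gon,HS} and fails in general \cite{GHPS}.

The dividing line can be described using the matroid $M(\E)$ of Di Rocco,
Jabbusch and Smith \cite{DJS}, whose ground set is a finite set of vectors in a
fiber $E$ of $\E$. The ground sets of the matroids $M(S^k\E)$ all lie in the
polynomial ring $\Sym E$. N{\o}dland collects those of their vectors which are
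not products of earlier ones in a set $\MM(\E)$, and proves the following
\cite[Theorem 1.1]{Nod}.

\begin{theorem}[Theorem \ref{thm:criterion}]
For a toric vector bundle $\E$ on a smooth complete toric variety, finite
generation of $\Cox(\p(\E))$ is equivalent to finiteness of $\MM(\E)$.
\end{theorem}

In this note we give a short proof. Grade the Cox ring $R=\bigoplus_k R_k$ by the
degree on the fibers. Each nonzero $f\in S^kE$ has a natural lift
$\widehat f\in R_k$, and we use two facts about it:
\begin{itemize}
\item Lifting commutes with products. This is Gauss's lemma.
\item A subset of $S^kE\setminus\{0\}$ contains a ground set of $M(S^k\E)$
exactly when its lifts generate the $R_0$-module $R_k$ (Lemma \ref{lem:key}).
\end{itemize}
Hence $\MM(\E)$ acquires a vector in degree $k$ exactly when $R$ needs a
generator in degree $k$.

The argument in \cite[Section 4]{Nod} starts from formulas for the Klyachko
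filtrations of tensor products and symmetric powers, and follows divisors and
multiplication maps through Klyachko's equivalence of categories. One
implication is then obtained by writing the Cox ring as a quotient of an
auxiliary section ring on the base, whose finite generation is a further input.
The other is obtained by constructing sections outside the images of the
multiplication maps. Here the filtration formulas, the equivalence of categories
and the auxiliary ring are not needed, and the two implications come from the
same lemma.

The closest other work is that of Kaveh and Manon. The description of the Cox
ring as a multi-Rees algebra (Lemma \ref{lem:rees}) and the lifts $\widehat f$
are theirs \cite[Section 5]{KM}; see also \cite[Section 2]{GM}. They study finite
generation through strong Khovanskii bases and prime points of tropical
varieties. They also note that the degree one part of the generating set they
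construct contains a representation of $M(\E)$. In the opposite direction, Khan
and Maclagan \cite[Proposition 4.3]{KhM} use a ground set to present $\E$ by a
module over the Cox ring of the base. Lemma \ref{lem:key} is an elementary
two-sided form of these observations, and its last step, choosing the ground set
inside a given spanning set, is used in \cite{Nod}. Reading the filtrations as
orders of vanishing is standard, and underlies the Weil decorations of
\cite{AHW}. Our contribution is the short route through these ideas. We prove
both lemmas directly, and use no result from the papers in this paragraph.

Sections \ref{sec:prelim} and \ref{sec:matroids} recall the definitions, and
Section \ref{sec:cox} contains the proof. In Section \ref{sec:presentation} we
also recover the presentation of the Cox ring given in \cite{Nod}.

\section{Preliminaries on toric vector bundles}\label{sec:prelim}

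As in \cite{Nod}, $X$ is a smooth complete toric variety over $\C$, with torus
$T$ and character lattice $M$. Let $\rho_1,\dots,\rho_n$ be the primitive
generators of the rays of its fan and $D_1,\dots,D_n$ the invariant prime
divisors. We order $\Z^n$ coordinatewise and put $D_a=\sum_i a_iD_i$ for
$a\in\Z^n$. We regard $M$ as a subgroup of $\Z^n$ through
$u\mapsto(\langle u,\rho_i\rangle)_i$. Then $\chi^u$ has divisor $D_u$, and
$\Z^n/M=\Pic(X)$ is a free abelian group \cite[Sections 4.1--4.2]{CLS}.

Let $\E$ be a toric vector bundle on $X$, and $E$ its fiber at the identity of
$T$. Translating $f\in S^kE$ by the torus gives an invariant section $s_f$ of
$S^k\E$ over $T$, and $s_{fg}=s_fs_g$. The weight spaces of $H^0(T,S^k\E)$ are
the spaces $\{\chi^{-u}s_f \mid f\in S^kE\}$, for $u\in M$.

Let $\nu_i(f)$ be the order of the rational section $s_f$ along $D_i$, with
$\nu_i(0)=\infty$, and let $\nu=(\nu_1,\dots,\nu_n)$. In a frame of $\E$ at the
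generic point of $D_i$, the section $s_f$ is a polynomial with coefficients in
$\C(X)$, and $\nu_i(f)$ is the least order of a coefficient. Gauss's lemma for
the discrete valuation rings $\OO_{X,D_i}$ therefore gives
\begin{equation}\label{eq:gauss}
\nu(fg)=\nu(f)+\nu(g).
\end{equation}

The Klyachko filtrations (\cite{Kly}, \cite[Section 2]{DJS}) are defined as
follows. If $\langle u,\rho_i\rangle=j$, then $(S^kE)^{\rho_i}(j)$ consists of
those $f$ for which $\chi^{-u}s_f$ is regular on the affine chart of the ray
$\rho_i$. This condition says that $\nu_i(f)\ge j$. The intersections of the
filtrations are thus the spaces
\[
V_k(a):=\bigcap_{i=1}^n (S^kE)^{\rho_i}(a_i)=\{f\in S^kE \mid \nu(f)\ge a\},
\qquad a\in\Z^n.
\]

\section{The matroids of the symmetric powers}\label{sec:matroids}

For fixed $k\ge1$ only finitely many distinct spaces $V_k(a)$ occur. Go through
them in order of increasing dimension. On reaching a space $V$, let $W$ be the
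span of the previously chosen vectors which lie in $V$, and choose vectors of $V$
that map to a basis of $V/W$. This is \cite[Algorithm 3.2]{DJS}, and we call any
output a \emph{ground set} of $M(S^k\E)$. A ground set $G$ is finite, and
$G\cap V_k(a)$ spans $V_k(a)$ for every $a$.

\begin{definition}\label{def:M}
Choose ground sets $G_k$ of $M(S^k\E)$ for $k=1,2,\dots$ in turn, using products
of earlier vectors when these suffice. That is, with
\[
P_k=\{gh \mid g\in G_l,\ h\in G_{k-l},\ 0<l<k\},
\]
we require:
\begin{equation}\tag{$*$}\label{eq:choice}
\text{if $P_k$ contains a ground set of $M(S^k\E)$, then $G_k\subset P_k$.}
\end{equation}
All other choices are arbitrary. The set $\MM(\E)$ is defined degree by degree:
its elements of degree $k$ are the vectors of $G_k$ which are not products of
elements of $\MM(\E)$ of lower degree.
\end{definition}

Every vector of $G_k$ is a product of one or more elements of $\MM(\E)$.
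Consequently no vector of $P_k$ belongs to $\MM(\E)$.

In \cite[Section 4]{Nod} the choice \eqref{eq:choice} is made in the course of
the proof. We have put it in the definition, because the theorem is false without
some preference for products.

\begin{example}
Let $\E=\OO_X^{\oplus2}$ with the trivial linearization. Then
$\p(\E)=X\times\p^1$ has a polynomial Cox ring, and every basis of $S^kE$ is a
ground set. Ignoring \eqref{eq:choice}, we could choose at each step a basis
containing $\ell_k^k$, where $\ell_k\in E$ divides none of the finitely many
earlier vectors. No $\ell_k^k$ would be a product of earlier vectors.
\end{example}

\section{Finite generation of the Cox ring}\label{sec:cox}

If $\E$ has rank one, then $\p(\E)=X$ and $G_k=\{e^k\}$ for some $e\in E$, so all
the conditions of Theorem \ref{thm:criterion} hold. From now on the rank is at
least two, so that $\Pic(\p(\E))=\Z\oplus\Pic(X)$. Choose a splitting
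$\Z^n=K\oplus M$. By the projection formula,
\[
\Cox(\p(\E))=\bigoplus_{k\ge0,\ b\in K}H^0\bigl(X,S^k\E\otimes\OO(-D_b)\bigr),
\]
where the product is multiplication of rational sections.

\begin{lemma}[{cf.\ \cite[Section 5]{KM}}]\label{lem:rees}
The Cox ring of $\p(\E)$ is isomorphic to the subalgebra
\[
R=\bigoplus_{k\ge0}R_k\subset(\Sym E)[x_1^{\pm1},\dots,x_n^{\pm1}],
\qquad R_k=\bigoplus_{a\in\Z^n}V_k(a)\,x^{-a}.
\]
\end{lemma}

\begin{proof}
The summand of the Cox ring indexed by $(k,b)$ is a $T$-stable subspace of
$H^0(T,S^k\E)$, so it is the direct sum of its weight spaces. It contains
$\chi^{-u}s_f$ exactly when $\nu(f)-u\ge b$, that is, when $f\in V_k(b+u)$. Send
this element to $fx^{-b-u}$. The resulting linear map respects products, and it
is a bijection onto $R$ because $\Z^n=K\oplus M$.
\end{proof}

In particular $R_0=\C[x_1,\dots,x_n]$. The \emph{lift} of a nonzero $f\in S^kE$
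is
\[
\widehat f=fx^{-\nu(f)}\in R_k.
\]
By \eqref{eq:gauss} we have
\begin{equation}\label{eq:lift}
\widehat{fg}=\widehat f\,\widehat g.
\end{equation}

\begin{lemma}\label{lem:key}
Let $k\ge1$. A set $B\subset S^kE\setminus\{0\}$ contains a ground set of
$M(S^k\E)$ if and only if the lifts of its elements generate $R_k$ as an
$R_0$-module.
\end{lemma}

\begin{proof}
The multiples of $\widehat f$ by monomials of $R_0$ are the elements $fx^{-a}$
with $a\le\nu(f)$, that is, with $f\in V_k(a)$. So the lifts of $B$ generate the
module
\[
\bigoplus_{a\in\Z^n}\Span\bigl(B\cap V_k(a)\bigr)\,x^{-a}.
\]
This equals $R_k$ exactly when $B\cap V_k(a)$ spans $V_k(a)$ for every $a$. A set
containing a ground set has this property. Conversely, if $B$ has this property,
then at each step of the algorithm $B\cap V$ spans $V/W$, so the new vectors can
be taken from $B$.
\end{proof}

We can now prove the criterion, in both of the forms stated in
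\cite[Section 4]{Nod}. For projective $X$, condition (1) says that $\p(\E)$ is a
Mori dream space \cite[Proposition 2.9]{HK}.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item $\Cox(\p(\E))$ is finitely generated.
\item $G_k\subset P_k$ for all sufficiently large $k$.
\item $\MM(\E)$ is finite.
\end{enumerate}
Whether or not they hold, $R$ is generated by $x_1,\dots,x_n$ and the lifts of
$\MM(\E)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:key} the lifts of $G_k$ generate $R_k$ over $R_0$, and by
\eqref{eq:lift} each of them is a product of lifts of elements of $\MM(\E)$. This
proves the last assertion, and with it (3)$\Rightarrow$(1).

Assume (1). Then $R$ is generated by $R_0,\dots,R_c$ for some $c$, so for $k>c$
we have
\[
R_k=\sum_{0<l<k}R_lR_{k-l}.
\]
The $R_0$-module $R_lR_{k-l}$ is generated by the products
$\widehat g\,\widehat h=\widehat{gh}$ with $g\in G_l$ and $h\in G_{k-l}$. Hence
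the lifts of $P_k$ generate $R_k$. By Lemma \ref{lem:key} the set $P_k$ contains
a ground set, and \eqref{eq:choice} gives $G_k\subset P_k$. This proves (2).

Finally (2) implies (3), since each $G_k$ is finite and $P_k$ does not meet
$\MM(\E)$.
\end{proof}

\begin{remark}
One could replace \eqref{eq:choice} by the rule that $G_k$ consists of products
of any number of earlier elements of $\MM(\E)$ whenever this is possible. The
vectors of $P_k$ are such products, so the same proof gives
(1)$\Leftrightarrow$(3) for that rule too. The implication (3)$\Rightarrow$(1)
holds for arbitrary ground sets.
\end{remark}

\section{Relations in the Cox ring}\label{sec:presentation}

We finish with the relations found in \cite[Section 6]{Nod}. The argument is the
reduction used there, carried out in $R$. Theorem \ref{thm:criterion} gives a
surjection of $R_0$-algebras
\[
\varphi\colon A=R_0[Y_e \mid e\in\MM(\E)]\longrightarrow R,
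\qquad Y_e\longmapsto\widehat e.
\]
For $g\in G_k\setminus\MM(\E)$, fix a factorization $g=e_1\cdots e_m$ into
elements of $\MM(\E)$ and put $Y_g=Y_{e_1}\cdots Y_{e_m}$. By \eqref{eq:lift} we
have $\varphi(Y_g)=\widehat g$ for all $g\in G_k$.

Let $I\subset A$ be the ideal generated by the polynomials
\[
\sum_g\lambda_g\,x^{\nu(g)-\beta}\,Y_g,
\]
where $\sum_g\lambda_gg=0$ is a linear relation with nonzero coefficients among
some vectors of one $G_k$, and $\beta$ is the coordinatewise minimum of the
$\nu(g)$ that occur. Next, for each $g\in G_k$ and $h\in G_l$ write
$gh=\sum_wc_ww$ with $w\in G_{k+l}\cap V_{k+l}(\nu(gh))$. Let $J\subset A$ be the
ideal generated by the polynomials
\[
Y_gY_h-\sum_wc_w\,x^{\nu(w)-\nu(gh)}\,Y_w.
\]

\begin{theorem}
The map $\varphi$ induces an isomorphism $A/(I+J)\simeq\Cox(\p(\E))$.
\end{theorem}

\begin{proof}
Substituting $gx^{-\nu(g)}$ for $Y_g$ shows that $I+J\subset\ker\varphi$. Give
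$V_k(a)x^{-a}$ the degree $(k,a)$, and give each variable of $A$ the degree of
its image. Then $\ker\varphi$ and $J$ are homogeneous.

Let $F\in\ker\varphi$ have degree $(k,a)$. As $\varphi$ is the identity on $R_0$,
we may assume $k>0$. Modulo $J$, a product $Y_{g_1}\cdots Y_{g_m}$ with $m\ge2$
is an $R_0$-linear combination of such products with $m-1$ factors. Repeating
this, we get
\[
F\equiv\sum_{g\in G_k\cap V_k(a)}\lambda_g\,x^{\nu(g)-a}\,Y_g \pmod J
\]
with $\lambda_g\in\C$. Applying $\varphi$ gives $\sum_g\lambda_gg=0$. So the
right hand side is either zero or $x^{\beta-a}$ times a generator of $I$, where
$\beta\ge a$. Thus $F\in I+J$.
\end{proof}

\begin{thebibliography}{GHPS12}

\bibitem[AHW24]{AHW}
K.~Altmann, A.~Hochenegger and F.~Witt,
\emph{Toric sheaves and polyhedra}, arXiv:2412.03476.

\bibitem[CLS11]{CLS}
D.~Cox, J.~Little and H.~Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics 124,
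American Mathematical Society, 2011.

\bibitem[DJS18]{DJS}
S.~Di Rocco, K.~Jabbusch and G.~G.~Smith,
\emph{Toric vector bundles and parliaments of polytopes},
Trans. Amer. Math. Soc. 370 (2018), 7715--7741.

\bibitem[GM23]{GM}
C.~George and C.~Manon,
\emph{Positivity properties of divisors on toric vector bundles},
arXiv:2308.09014.

\bibitem[Gon10]{Gon}
J.~L.~Gonz\'alez,
\emph{Projectivized rank two toric vector bundles are Mori dream spaces},
arXiv:1001.0838.

\bibitem[GHPS12]{GHPS}
J.~Gonz\'alez, M.~Hering, S.~Payne and H.~S\"u{\ss},
\emph{Cox rings and pseudoeffective cones of projectivized toric vector bundles},
Algebra Number Theory 6 (2012), 995--1017.

\bibitem[HS10]{HS}
J.~Hausen and H.~S\"u{\ss},
\emph{The Cox ring of an algebraic variety with torus action},
Adv. Math. 225 (2010), 977--1012.

\bibitem[HMP10]{HMP}
M.~Hering, M.~Musta\c{t}\u{a} and S.~Payne,
\emph{Positivity properties of toric vector bundles},
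Ann. Inst. Fourier 60 (2010), 607--640.

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel,
\emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[KM19]{KM}
K.~Kaveh and C.~Manon,
\emph{Toric flat families, valuations, and applications to projectivized toric
vector bundles}, arXiv:1907.00543.

\bibitem[KhM24]{KhM}
B.~Khan and D.~Maclagan,
\emph{Tropical vector bundles}, arXiv:2405.03505.

\bibitem[Kly90]{Kly}
A.~A.~Klyachko,
\emph{Equivariant bundles on toral varieties},
Math. USSR-Izv. 35 (1990), 337--375.

\bibitem[N{\o}d20]{Nod}
B.~I.~U.~N{\o}dland,
\emph{Some positivity results for toric vector bundles}, arXiv:2002.00604.

\end{thebibliography}

\end{document}
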